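\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title[Regularity of a locus of Brill type]
{An elementary proof of the regularity theorem for a locus of Brill type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parbox{12cm}{\small
{\sc Abstract.}
Let $X$ be the variety of forms $(L_1L_2)^e$, where $L_1,L_2$ are linear
forms in $n+1$ variables. Abdesselam and Chipalkatti proved that $X$ is
$r$-normal for $r\ge 2$, and that its ideal is
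$\lceil 2n+1-n/e\rceil$-regular. We give a short proof of their theorem.
Its main step consists in expanding $(at^{-1}+b+ct)^e$, multiplying the
coefficients of $t^{-j}$ and $t^j$, and observing that these products form
a triangular system. The argument treats all $n$ at once and uses no
representation theory.}

\vspace{5mm}

\mbox{\small AMS subject classification (2020): 13A50, 14F17, 14N05.}

\bigskip

\section{Introduction}

Fix integers $n,e\ge 1$, and put $d=2e$. Nonzero complex forms of degree
$d$ in $n+1$ variables, taken up to scalars, make up a projective space
$\PP^N$. Those which can be written as $(L_1L_2)^e$, with $L_1,L_2$
linear, fill out a closed subvariety $X\subseteq\PP^N$. Let $I_X$ be its
homogeneous ideal, and set
\[ m_0=\Big\lceil 2n+1-\frac ne\Big\rceil
      =2n+1-\Big\lfloor\frac ne\Big\rfloor. \]
The purpose of this note is to give a simple proof of the following
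theorem of Abdesselam and Chipalkatti \cite{AC1,AC2}.

\begin{Theorem}\label{main}\
\begin{enumerate}
\item[(i)] $I_X$ is $m_0$-regular, and in particular it is generated by
forms of degree at most $m_0$.
\item[(ii)] For every $r\ge 2$, the restriction map
$H^0(\cO_{\PP^N}(r))\to H^0(\cO_X(r))$ is surjective.
\end{enumerate}
\end{Theorem}

The difficulty lies in (ii). It amounts to a statement about polynomials
in two sets of variables: products of $r$ forms of the shape
$\ell(x)^e\ell(y)^e$, with $\ell$ linear, span all forms of bidegree
$(re,re)$ which are symmetric in $x,y$. We prove this directly in
\S\S\ref{biforms}--\ref{trinomial}. The case $r=2$ is a triangular system
with diagonal entries $\binom ej^2$, and the passage from $r$ to $r+1$
takes one line.

\begin{Remark}
The original proof reduces to $n=1$ by a plethysm decomposition, and then
evaluates two families of transvectants by means of Feynman diagrams and
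hypergeometric series. For $n=1$, Raicu, Sam, Weyman and Yang \cite{RSWY}
have since found a shorter proof using hypercohomology. Neither the
reduction nor either of these binary arguments is needed here.
A comparison will be found in \S\ref{history}.
\end{Remark}

\subsection{Preliminaries}
Let $V=\CC^{n+1}$ and $W=V^*$, and write $S_m$ for the $m$-th symmetric
power. Then $\PP^N$ is the space of lines in $S_dW$, and its homogeneous
coordinate ring $R=\bigoplus R_r$ is the ring of polynomial functions on
$S_dW$.

We denote a pair of linear forms by $(x,y)\in W\times W$. For $v\in V$ we
write $v_x=x(v)$ and $v_y=y(v)$. Let $T_m$ be the space of polynomial
functions of bidegree $(m,m)$ on $W\times W$. It splits as
\[ T_m=A_m\oplus B_m, \]
where $A_m$ consists of the forms which are symmetric under
$x\leftrightarrow y$, and $B_m$ of the antisymmetric ones. Thus
$A_m\simeq S_2(S_mV)$. A product of spaces of polynomials will always mean
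the linear span of the products of their elements.

Substituting $x^ey^e\in S_dW$ into an element of $R$ defines a
homomorphism of graded rings
\[ \alpha:R\lra\bigoplus_{r\ge0}A_{re}, \]
whose kernel is $I_X$ by definition. The evaluations $F\mapsto F(v)$, for
$v\in V$, span $R_1$, since no nonzero form $F$ is killed by all of them.
Therefore
\begin{equation}\label{defE}
\alpha(R_r)=E^r,\qquad\text{where}\quad
E=\operatorname{span}\{(v_xv_y)^e: v\in V\}\subseteq A_e.
\end{equation}

To any two vectors $v,w\in V$ we attach three elements of $A_1$, namely
\begin{equation}\label{abc}
a=v_xv_y,\qquad b=v_xw_y+w_xv_y,\qquad c=w_xw_y.
\end{equation}
Since $(v+tw)_x(v+tw)_y=a+bt+ct^2$, the form $(a+bt+ct^2)^e$ lies in $E$
for all $t\in\CC$. Hence so does its coefficient at each power of $t$.
After dividing by $t^e$, we record this as
\begin{equation}\label{defh}
(at^{-1}+b+ct)^e=\sum_{j=-e}^{e}h_j\,t^j,\qquad h_j\in E.
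\end{equation}

A coherent sheaf $\cF$ on $\PP^N$ is called {\sl $m$-regular} when
$H^q(\cF(m-q))=0$ for all $q\ge1$. In that case
$R_1\otimes H^0(\cF(r))\to H^0(\cF(r+1))$ is onto for $r\ge m$
\cite[Lecture 14]{Mum}. Regularity of $I_X$ means that of the ideal sheaf
$\cI_X$, so the second assertion in (i) follows from the first.

Finally, let $Y=\PP W\times\PP W$, and consider the morphism
\[ f:Y\lra\PP^N,\qquad ([x],[y])\longmapsto[x^ey^e], \]
for which $f^*\cO(1)=\cO(e,e)$. It is projective, and by unique
factorization its fibres have at most two points. Hence it is finite, and
\begin{equation}\label{push}
H^j(\PP^N,(f_*\cO_Y)(r))=H^j(Y,\cO(re,re))\qquad\text{for all $j,r$.}
\end{equation}
The group $H^j(\PP^s,\cO(k))$ vanishes unless either $j=0$ and $k\ge0$, or
$j=s$ and $k<-s$ \cite[III.5.1]{Ha}. So for $j\ge1$, the K\"unneth formula
gives
\begin{equation}\label{kunneth}
H^j(Y,\cO(k,k))=0\qquad\text{unless $j=2n$ and $k<-n$.}
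\end{equation}

\section{The Proof of Theorem \ref{main}}\label{proofmain}

Both parts will be deduced from the next statement.

\begin{Proposition}\label{key}
We have $E^r=A_{re}$ for every $r\ge2$.
\end{Proposition}

Its proof, which involves no geometry, occupies \S\ref{biforms} and
\S\ref{trinomial}. Let us grant it for now.

\begin{proof}[Proof of {\rm(ii)}]
By \eqref{push}, the graded module $\bigoplus_r H^0((f_*\cO_Y)(r))$ is
$T=\bigoplus_r T_{re}$, with $R$ acting through $\alpha$. Hence
$f_*\cO_Y=\widetilde T$ by \cite[II.5.15]{Ha}, and the canonical maps
$T_{re}\to H^0(\widetilde T(r))$ are bijective. Since $\alpha(R)$ consists
of symmetric forms, $T$ is the direct sum of the $R$-modules
$A=\bigoplus_r A_{re}$ and $B=\bigoplus_r B_{re}$. The canonical maps
respect this splitting, so
\[ f_*\cO_Y=\widetilde A\oplus\widetilde B,\qquad
   H^0(\widetilde A(r))=A_{re}. \]
By \eqref{defE} and Proposition \ref{key}, the inclusion
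$R/I_X\hookrightarrow A$ is an equality in degrees $\ge2$. It follows that
$\cO_X=\widetilde A$. The restriction map in degree $r$ is thereby
identified with $\alpha:R_r\to A_{re}$, which is onto for $r\ge2$.
\end{proof}

\begin{proof}[Proof of {\rm(i)}]
If $n=e=1$, then $I_X=0$. In all other cases $m_0\ge3$. For $q\ge1$ we
have $H^q(\cO_{\PP^N}(m_0-q))=0$, and hence $H^q(\cI_X(m_0-q))$ is the
cokernel of
\[ H^{q-1}(\cO_{\PP^N}(m_0-q))\lra H^{q-1}(\cO_X(m_0-q)). \]
For $q=1$ this map is onto by (ii). For $q\ge2$ we claim that its target
is zero. We have just seen that $\cO_X$ is a direct summand of $f_*\cO_Y$,
so the target is a summand of $H^{q-1}(Y,\cO(k,k))$ with $k=e(m_0-q)$.
By \eqref{kunneth}, this group can be nonzero only if $q=2n+1$ and $k<-n$.
But $q=2n+1$ gives $k=-e\lfloor n/e\rfloor\ge-n$.
\end{proof}

\begin{Corollary}
For $r\ge2$ there is an exact sequence of $GL(V)$-modules
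\[ 0\lra (I_X)_r\lra S_r(S_dV)\lra S_2(S_{re}V)\lra0. \]
In particular, $X$ lies on no quadric.
\end{Corollary}

\begin{proof}
The surjection is the equivariant map $\alpha:R_r\to A_{re}$. When $r=2$,
its source and target have the same dimension.
\end{proof}

\section{Examples}

The following two instances of the case $r=2$ show how the general
argument will go. They are not used in the proof. The notation is that of
\eqref{abc} and \eqref{defh}, and $n$ is arbitrary.

\subsection{Quartics}
For $e=2$, the forms $h_{-2},\dots,h_2$ are
$a^2$, $2ab$, $b^2+2ac$, $2bc$, $c^2$. Thus $E^2$ contains
\[ h_{-2}h_2=(ac)^2,\qquad h_{-1}h_1=4b^2ac,\qquad
   h_0^2=b^4+4b^2ac+4(ac)^2. \]
Reading from left to right, we find $(ac)^2$, $b^2ac$ and $b^4$ in $E^2$.
The forms $v_x^4w_y^4+w_x^4v_y^4$, which span $A_4$, are combinations of
these:
\[ v_x^4w_y^4+w_x^4v_y^4=b^4-4b^2ac+2(ac)^2
   =h_0^2-2h_{-1}h_1-2h_{-2}h_2. \]

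\subsection{Sextics}
For $e=3$ the system is
\[
\begin{pmatrix} h_0^2\\ h_{-1}h_1\\ h_{-2}h_2\\ h_{-3}h_3\end{pmatrix}
=
\begin{pmatrix} 1&12&36&0\\ 0&9&18&9\\ 0&0&9&0\\ 0&0&0&1\end{pmatrix}
\begin{pmatrix} b^6\\ b^4ac\\ b^2(ac)^2\\ (ac)^3\end{pmatrix}.
\]
The matrix is invertible regardless of its entries above the diagonal.

\section{Symmetric forms in two sets of variables}\label{biforms}

We now derive Proposition \ref{key} from two lemmata about the monomials
in $b$ and $ac$. Both are proved in \S\ref{trinomial}.

\begin{Lemma}\label{lemA}
For $m\ge1$, the space $A_m$ is spanned by the forms $b^{m-2j}(ac)^j$,
where $0\le 2j\le m$ and $v,w$ range over $V$.
\end{Lemma}

\begin{Lemma}\label{lemB}
For all $v,w\in V$ and $0\le j\le e$, the form $b^{2e-2j}(ac)^j$ belongs
to $E^2$.
\end{Lemma}

The inclusion $E^r\subseteq A_{re}$ is clear, so only the opposite one is
at issue.

\subsection{Case $r=2$}
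Lemma \ref{lemA} gives a spanning set for $A_{2e}$, and Lemma \ref{lemB}
places it in $E^2$.

\subsection{The induction step}
As $a,b,c\in A_1$, Lemma \ref{lemA} shows that $A_m=(A_1)^m$. Consequently
$A_kA_l=A_{k+l}$ for all $k,l\ge1$. Suppose that $E^r=A_{re}$ for some
$r\ge2$. Since $A_{re}\supseteq E\,A_{(r-1)e}$, we get
\[ E^{r+1}=E\,A_{re}\supseteq E^2A_{(r-1)e}
   =A_{2e}\,A_{(r-1)e}=A_{(r+1)e}. \]
This proves the proposition, subject to the two lemmata. \qed

\section{Power sums and the trinomial expansion}\label{trinomial}

\subsection{Proof of Lemma \ref{lemA}}
The powers $v_x^m$ span the forms of degree $m$ in $x$. Indeed, when
$v_x^m$ is expanded as a polynomial in the coordinates of $v$, each
monomial of degree $m$ in $x$ appears as a coefficient, up to a nonzero
multinomial factor. Hence the products $v_x^mw_y^m$ span $T_m$, and their
symmetrizations
\[ s_m=(v_xw_y)^m+(w_xv_y)^m \]
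span $A_m$. Now $v_xw_y$ and $w_xv_y$ have sum $b$ and product $ac$, so
\[ s_0=2,\qquad s_1=b,\qquad s_m=b\,s_{m-1}-ac\,s_{m-2}. \]
By induction, $s_m$ is a linear combination of the forms $b^{m-2j}(ac)^j$,
which themselves lie in $A_m$. \qed

\subsection{Proof of Lemma \ref{lemB}}
Put $M_j=b^{2e-2j}(ac)^j$ for $0\le j\le e$. A term in the expansion of
$(at^{-1}+b+ct)^e$ contributes to $t^j$ exactly when it has $j$ more
factors $c$ than factors $a$, and symmetrically for $t^{-j}$. Thus
$h_j=c^jg_j$ and $h_{-j}=a^jg_j$, where
\[ g_j=\sum_{0\le 2k\le e-j}
   \frac{e!}{k!\,(j+k)!\,(e-j-2k)!}\;b^{e-j-2k}(ac)^k. \]
The term with $k=0$ is $\binom ej b^{e-j}$. Therefore
\begin{equation}\label{triangular}
h_{-j}h_j=(ac)^jg_j^2=\binom ej^{2}M_j+\sum_{j<i\le e}\gamma_{ji}\,M_i
\end{equation}
for certain integers $\gamma_{ji}$. The left-hand side lies in $E^2$ by
\eqref{defh}, and $\binom ej\ne0$. Taking $j=e,e-1,\dots,0$ in turn, we
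conclude that every $M_j$ lies in $E^2$. \qed

\medskip

Proposition \ref{key}, and with it Theorem \ref{main}, is now established.

\section{A note on history and attribution}\label{history}

The map $S_r(S_{2e}V)\to S_2(S_{re}V)$ belongs to a family studied by
Brion \cite{Brion}, who proved surjectivity for large $r$. Vessenes
\cite{Ves} showed by tableau constructions that for $r\ge2$ the target is
abstractly a summand of the source. Surjectivity of the map itself for all
$r\ge2$ is due to Abdesselam and Chipalkatti \cite{AC1,AC2}. The plan of
an induction starting from $r=2$ is theirs. So is the cohomological
argument of \S\ref{proofmain}, except that the identification of $\cO_X$
with the symmetric part of $f_*\cO_Y$ is obtained here as a consequence of
Proposition \ref{key}. In their proof, the initial case and the induction
step each require the nonvanishing of a family of Clebsch--Gordan
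coefficients.

The closest later work is \cite{RSWY}, which treats powers of binary forms
of any degree, a generality not attempted here. Two features of our
argument appear there for $n=1$: one works on the plane of binary
quadratics (whose coordinates are our $a,b,c$), and the problem reduces to
the single value $r=2$. That case is settled in \cite[\S1]{RSWY} as
follows. One starts from a presentation of $\cO_{\PP^2}(e)$ by a
skew-symmetric matrix of linear forms and identifies its kernel. One then
forms the symmetric square of this two-term complex, finds its cohomology
sheaves, and computes the hypercohomology of the augmented complex in two
ways. Combined with the reduction to $n=1$ from \cite{AC1}, which uses the
decomposition of $S_2(S_{re}V)$ into Schur modules, this gives the
simplest earlier proof of Theorem \ref{main} known to me. In the present
proof, identity \eqref{triangular} replaces the homological argument, and
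Lemma \ref{lemA} replaces the representation theory.

The raw materials are classical. The recursion in Lemma \ref{lemA} is
Newton's identity in two variables, and the consequence $A_m=(A_1)^m$ is
the well-known case $e=1$ of the proposition. For $n=1$, formula
\eqref{defh} is the usual generating function for solid spherical
harmonics. From that viewpoint, \eqref{triangular} reflects the fact that
a harmonic of order $j$ vanishes to order exactly $|j|$ at the poles.
Varieties of powers are also the subject of Bik's thesis \cite{Bik}, whose
proofs I have not been able to compare with this one, so I claim no
priority for the binary computation taken alone. The contribution of this
note is that this computation, applied to arbitrary pairs $v,w$, proves
the theorem for all $n$ and $r\ge2$.

\begin{thebibliography}{9}

\bibitem{AC1} A.~Abdesselam and J.~Chipalkatti,
\emph{A regularity result for a locus of Brill type},
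arXiv:math/0405236 (2004).

\bibitem{AC2} A.~Abdesselam and J.~Chipalkatti,
\emph{Brill--Gordan loci, transvectants and an analogue of the Foulkes
conjecture}, Adv. Math. \textbf{208} (2007), 491--520.

\bibitem{Bik} M.~A.~Bik,
\emph{The varieties of $e$-th powers},
Master's thesis, Universiteit Leiden, 2016.

\bibitem{Brion} M.~Brion,
\emph{Stable properties of plethysm: on two conjectures of Foulkes},
Manuscripta Math. \textbf{80} (1993), 347--371.

\bibitem{Ha} R.~Hartshorne,
\emph{Algebraic Geometry},
Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{Mum} D.~Mumford,
\emph{Lectures on Curves on an Algebraic Surface},
Annals of Mathematics Studies 59, Princeton University Press, 1966.

\bibitem{RSWY} C.~Raicu, S.~V~Sam, J.~Weyman and F.~Yang,
\emph{Powers of binary forms and derived Hermite reciprocity},
arXiv:2602.15175 (2026).

\bibitem{Ves} R.~Vessenes,
\emph{Generalized Foulkes' conjecture and tableaux construction},
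J. Algebra \textbf{277} (2004), 579--614.

\end{thebibliography}

\end{document}
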